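\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}
\def\cS{{\mathcal S}}
\def\cD{{\mathcal D}}
\def\cT{{\mathcal T}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cC{{\mathcal C}}

\title[Compactness of caloric layer potentials]{Compactness of caloric layer potentials and the Neumann problem in parabolic chord-arc domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on an Ahlfors regular space-time boundary with two-sided corkscrews, the double layer potential of the heat equation is compact on $L^p$ of compact sets if and only if the domain is a parabolic chord-arc domain with vanishing constant. As an application, we show that the Neumann problem in spatially bounded domains of this kind is well posed in $L^p$ for all $1<p<\infty$.
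\end{abstract}

\maketitle

\section{Introduction}

In \cite{HMT}, Hofmann, Mitrea and Taylor proved that the harmonic double layer potential is compact on $L^p$, $1<p<\infty$, on the boundary of a bounded chord-arc domain with vanishing constant, and they solved the Neumann problem there. This freed the $C^1$ theory of \cite{FJR} from the assumption that the boundary is locally a graph. The corresponding space-time domains were introduced by Hofmann, Lewis and Nystr\"om \cite{HLN2}, and their caloric measure is well understood \cite{HLN2,E}. The layer potential theory of the heat equation, however, has remained tied to graphs. It covers $C^1$ and Lipschitz cylinders \cite{FR,B} and time-varying graph domains \cite{LM,HL1,HL2}, and the recent work \cite{DLP} on the Neumann problem with variable coefficients is set in Lipschitz cylinders. To our knowledge, compactness of the double layer and solvability of the Neumann problem were both open in the domains of \cite{HLN2}.

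We settle these two questions. First, we show that the local norm of the caloric double layer is comparable to the square root of the Carleson norm of the parabolic $\beta$-numbers, as soon as either quantity is small (Theorem \ref{local}). This characterizes compactness (Theorem \ref{compact}). The converse statement in \cite{HMT} also assumes compactness of commutators with Riesz transforms, whereas ours uses the double layer alone and assumes neither flatness nor rectifiability. Related converse results \cite{HJ,Ho,HHM} derive parabolic uniform rectifiability, under additional geometric hypotheses, from boundedness of a whole class of singular integrals or of the parabolic Riesz transform. Second, we prove existence and uniqueness for the $L^p$ Neumann problem whenever the local Carleson norms are small (Theorem \ref{bvp}).

The elliptic theory rests on the mean oscillation of the unit normal. That quantity does not suffice here, since the spatial normal of $\{X_n>\psi(t)\}$ is constant however rough $\psi$ is. Instead we test the operator on the function $1$ along an approximating graph, which recovers $(\partial_t-\Delta)^{1/2}\psi$ up to small errors. The construction of the graph follows David and Semmes \cite{DS} and its parabolic version \cite{HLN1}. Estimating the stopping set by a singular integral on that graph is an idea of L\'eger \cite{Le} and Tolsa \cite{To}.

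Section 2 contains the definitions, the main results and the two theorems on graphs that we quote. In Section 3 we construct the approximating graphs. In Section 4 we characterize compactness, and in Section 5 we treat the boundary value problems.

\section{Definitions and statement of the main results}

\subsection{Definitions and notation}
Let $n\geq2$ and $d=n+1$. Points of $\R^n\times\R$ are written $x=(X,t)$, $y=(Y,s)$. We set $\|x\|=\max(|X|,|t|^{1/2})$ and denote the corresponding open balls by $B(x,r)$. Gradients and divergences are spatial. A \emph{plane} is a set $P_0\times\R$, where $P_0$ is an affine hyperplane of $\R^n$, and \emph{affine functions} depend on the spatial variables only.

For an open set $\Omega\subset\R^{n+1}$ with boundary $\Sigma$, let
$$
\sigma(E)=\int_\R{\mathcal H}^{n-1}\big(\{X:(X,t)\in E\cap\Sigma\}\big)\,dt .
$$
We abbreviate $L^p(E,\sigma)$ to $L^p(E)$.

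\begin{definition}\label{adm}
We say that $\Omega$ is admissible, with constants $M$ and $r_0$, if for all $x\in\Sigma$ and $0<r<r_0$,
\begin{enumerate}
\item[(i)] $M^{-1}r^d\leq\sigma(B(x,r))\leq Mr^d$;
\item[(ii)] $B(x,r)$ contains two balls of radius $r/M$, centred at the same time, one inside $\Omega$ and the other disjoint from $\overline\Omega$.
\end{enumerate}
\end{definition}

Almost every time slice of an admissible set has locally finite perimeter. Let $\nu\in\R^n$ be the measure theoretic outer unit normal of the slices where it exists, and $\nu=0$ elsewhere. Then, for spatial vector fields $V\in C^1_c(\R^{n+1})$,
\begin{equation}\label{gauss}
\int_\Omega{\rm div}\,V\,dx=\int V\cdot\nu\,d\sigma .
\end{equation}

\begin{definition}
For $x\in\Sigma$ and $q=1,2$, let
$$
\beta_q(x,r)=\inf_P\Big(r^{-d-q}\int_{B(x,r)}\dist(y,P)^q\,d\sigma(y)\Big)^{1/q},
$$
where $P$ runs over all planes, and write $\beta=\beta_2$. For a ball $B$, let
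$$
\delta(B)^2=\sup_{x\in\Sigma,\ B(x,r)\subset B}\ r^{-d}\int_{B(x,r)}\int_0^r\beta(y,u)^2\,\frac{du}{u}\,d\sigma(y),
$$
and set $\delta(x)=\lim_{r\to0}\delta(B(x,r))\in[0,\infty]$. An admissible set is a chord-arc domain with vanishing constant if $\delta(x)=0$ for all $x\in\Sigma$.
\end{definition}

This is the vanishing Carleson condition of \cite{HLN2}. Reifenberg flatness, which is part of the definition there, follows at small scales from Lemma \ref{flat} below.

\subsection{Layer potentials}
Let $\Gamma(x)=(4\pi t)^{-n/2}e^{-|X|^2/4t}1_{t>0}$ and $g(x)=\Gamma(x)/2t$, so that
$$
\nabla\Gamma(x)=-Xg(x).
$$
The function $g$ is smooth away from the origin, parabolically homogeneous of degree $-d-1$, and even in each spatial coordinate. Put
$$
k(x,y)=-\nu(y)\cdot\nabla\Gamma(x-y),\qquad k'(x,y)=\nu(x)\cdot\nabla\Gamma(x-y).
$$
The single and double layer potentials are defined for $x\in\Omega$ by
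$$
\cS f(x)=\int\Gamma(x-y)f(y)\,d\sigma(y),\qquad \cD f(x)=\int k(x,y)f(y)\,d\sigma(y).
$$
For $x\in\Sigma$ we set
$$
Kf(x)=\lim_{r\to0}\int_{s<t-r^2}k(x,y)f(y)\,d\sigma(y),
$$
and we define $K'$ in the same way from $k'$. These limits need not exist on a general admissible set. We therefore say that a bounded operator $\cT$ on $L^p(E)$ is \emph{associated with} $k$ if $\int\varphi\,\cT f\,d\sigma=\iint k(x,y)\varphi(x)f(y)\,d\sigma\,d\sigma$ for all bounded $f,\varphi$ with disjoint compact supports in $E$, and likewise for $k'$.

Nontangential limits at $x\in\Sigma$ are taken within
$$
\gamma(x)=\{y\in\Omega:\|x-y\|<\min(1,4\,\dist(y,\Sigma))\},
$$
and $\cN u(x)=\sup_{\gamma(x)}|u|$. By the \emph{jump relations} we mean that, for almost every $x\in\Sigma$, the limits $Kf(x)$ and $K'f(x)$ exist and
\begin{equation}\label{jump}
\cD f(y)\to(-\tfrac12+K)f(x),\qquad \nu(x)\cdot\nabla\cS f(y)\to(\tfrac12+K')f(x)
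\end{equation}
as $y\to x$ nontangentially.

\subsection{Main results}

\begin{theorem}\label{local}
Let $\Omega$ be admissible and $1<p<\infty$. There are $\delta_0>0$ and $C\geq1$, depending only on $n,M,p$, with the following property. Let $B_0$ be a ball centred on $\Sigma$ with radius less than $r_0$, and let $B=C^{-1}B_0$.
\begin{enumerate}
\item[(a)] If an operator $\cT$ on $L^p(B_0)$ is associated with $k$ or $k'$ and $\|\cT\|\leq\delta_0$, then $\delta(B)\leq C\|\cT\|$.
\item[(b)] If $\delta(B_0)\leq\delta_0$, then the jump relations hold on $B$ for all $f\in L^p(B)$, and
\begin{align*}
\|Kf\|_{L^p(B)}+\|K'f\|_{L^p(B)}&\leq C\,\delta(B_0)\|f\|_{L^p(B)},\\
\|\cN(\cD f)\|_{L^p(B)}+\|\cN(\nabla\cS f)\|_{L^p(B)}&\leq C\|f\|_{L^p(B)}.
\end{align*}
\end{enumerate}
\end{theorem}

The proof uses the conditions of Definition \ref{adm} only inside $B_0$.

\begin{theorem}\label{compact}
For an admissible set $\Omega$, the following are equivalent.
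\begin{enumerate}
\item[(i)] $\Omega$ is a chord-arc domain with vanishing constant.
\item[(ii)] $K$ and $K'$ are well defined and compact on $L^p(E)$ for all compact $E\subset\Sigma$ and all $1<p<\infty$.
\item[(iii)] For some $1<p<\infty$ and every compact $E\subset\Sigma$, there is a compact operator on $L^p(E)$ associated with $k$ or with $k'$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{bvp}
Let $1<p<\infty$ and let $\Omega$ be admissible, with $\Omega\cap\{|t|<T\}$ bounded for every $T$. There is $\delta_1=\delta_1(n,M,p)>0$ such that the following holds if $\delta(x)\leq\delta_1$ for all $x\in\Sigma$.

For every $f\in L^p_{\rm loc}(\Sigma)$ vanishing for $t<0$, there is exactly one solution $u$ of the heat equation in $\Omega$ such that $u=0$ for $t\leq0$, $\cN(\nabla u)\in L^p_{\rm loc}(\Sigma)$, and $\nu(x)\cdot\nabla u(y)\to f(x)$ nontangentially at almost every $x\in\Sigma$. It is given by $u=\cS(\frac12+K')^{-1}f$, and
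$$
\|\cN(\nabla u)\|_{L^p(\{t<T\})}\leq C_{\Omega,p,T}\|f\|_{L^p(\{t<T+1\})}.
$$
The same holds for the Dirichlet problem, with $\cN u$ in place of $\cN(\nabla u)$ and $u=\cD(-\frac12+K)^{-1}f$.
\end{theorem}

In particular, in the case of vanishing constant both problems are well posed for every $1<p<\infty$.

We now state the results on graphs that we need. We write $x=(z,\lambda)$, where $\lambda=X_n$ and $z=\pi x=(Z,t)\in\R^{n-1}\times\R$. A second point of $\R^{n-1}\times\R$ is denoted by $w$, with spatial part $W$, and parabolic balls in this space by $Q(z,r)$. For a function $\psi(z)$, let
$$
b(z,r)^2=\inf_{L\ {\rm affine}}r^{-d-2}\int_{Q(z,r)}|\psi-L|^2\,dw,\qquad I(\psi)=\iint b(z,r)^2\,dz\,\frac{dr}r .
$$
Plancherel's theorem gives the parabolic Dorronsoro estimate (see \cite{H})
\begin{equation}\label{dorr}
I(\psi)\approx\|(\partial_t-\Delta_Z)^{1/2}\psi\|_2^2\geq\|\nabla\psi\|_2^2 .
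\end{equation}
We call $\psi$ \emph{$\eta$-regular} if $|\psi(z)-\psi(w)|\leq\eta\|z-w\|$ and
$$
\int_{Q(z,r)}\int_0^rb(w,u)^2\,\frac{du}{u}\,dw\leq\eta^2r^d\qquad\text{for all }z,r.
$$
The graph of such a function is parabolic uniformly rectifiable, and $\psi$ has half a time derivative in BMO \cite{HLN1}.

\begin{theorem}[\cite{BHHLN}]\label{sio}
Let $\psi$ be $C_0$-regular. Let $G$ be smooth on $\R^{n+1}\setminus\{0\}$ and odd in $X$, with $|\nabla^j\partial_t^lG(x)|\leq C_{j,l}\|x\|^{-d-j-2l}$ for all $j,l\geq0$. Then the truncated operators with kernel $G(z-w,\psi(z)-\psi(w))$ are uniformly bounded on $L^2(dz)$, with a bound depending only on $n$, $C_0$ and the $C_{j,l}$.
\end{theorem}

By Calder\'on--Zygmund theory, the maximal truncated operator is then bounded on $L^q$, $1<q<\infty$, and from finite measures into $L^{1,\infty}$.

\begin{theorem}[\cite{LM,HL1}]\label{graphjump}
If $\psi$ is regular, the jump relations hold in the domain $\{\lambda>\psi(z)\}$ for all $f\in L^2$, with cones of any aperture.
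\end{theorem}

\section{Approximation by graphs}

In this section, implicit constants depend only on $n$ and $M$, the number $\eps>0$ is small, and all radii are less than $r_0$.

\subsection{Flatness}
We say that $\Omega$ is \emph{$\eps$-flat at $(x,r)$}, where $x\in\Sigma$, if there is a unit vector $e(x,r)\in\R^n$ such that a point $y\in B(x,r)$ lies in $\Omega$ when $(Y-X)\cdot e(x,r)<-\eps r$, and outside $\overline\Omega$ when $(Y-X)\cdot e(x,r)>\eps r$. In that case $\beta(x,r)\lesssim\eps$. The normals of two nested $\eps$-flat balls with comparable radii differ by $O(\eps)$.

\begin{lemma}\label{planes}
Let $x\in\Sigma$, and let $P,P'$ be planes such that
$$
\int_{B(x,r)}\big(\dist(y,P)+\dist(y,P')\big)\,d\sigma(y)\leq\eps r^{d+1}.
$$
Then $|\dist(y,P)-\dist(y,P')|\lesssim\eps(r+\|x-y\|)$ for all $y$.
\end{lemma}

\begin{proof}
Let $V\subset\R^n$ be affine of dimension at most $n-2$. The points of $B(x,r)$ within $\theta r$ of $V\times\R$ are covered by $O(\theta^{-n})$ balls of radius $\theta r$, so their $\sigma$-measure is $O(\theta r^d)$. Fix $\theta$ small. By Chebyshev's inequality we can choose $n$ points of $\Sigma\cap B(x,r)$, all within $C\eps r$ of both planes, such that the spatial part of each is at distance at least $\theta r$ from the affine span of the previous ones. In $B(x,r)$, both $P$ and $P'$ are then within $C\eps r$ of the plane through these points.
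\end{proof}

\begin{lemma}\label{flat}
Let $x\in\Sigma$. If $\beta_1(y,u)\leq\eps$ for all $y\in\Sigma\cap B(x,r)$ and $u\leq2r$, then $\Omega$ is $C\eps$-flat at $(x,r)$. The same conclusion holds if $\delta(B(x,10r))\leq\eps$.
\end{lemma}

\begin{proof}
Let $P$ be a best plane for $(x,2r)$, and $P_j$ a best plane for $(y,2^{-j}r)$. Then $\dist(y,P_j)\to0$, and by Lemma \ref{planes} consecutive terms of this sequence differ by $O(\eps2^{-j}r)$. Comparing $P_0$ with $P$, we get $\dist(y,P)\lesssim\eps r$. Thus $\Sigma\cap B(x,r)$ lies in a slab of width $C\eps r$. The two remaining parts of $B(x,r)$ are connected and miss $\Sigma$. By Definition \ref{adm}(ii), one lies in $\Omega$ and the other in its exterior.

For the last assertion, note that $\beta_1(y,u)\lesssim\beta(y',u')$ for $y'\in\Sigma\cap B(y,u)$ and $2u\leq u'\leq4u$, and average.
\end{proof}

We also record a kernel estimate. Suppose that $\|x-x'\|\leq r$, that $\ell=\|x-y\|\geq2r$, and that a vector $e$ satisfies
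\begin{equation}\label{loghyp}
|e\cdot(X-X')|\lesssim\eps r,\qquad|e\cdot(X-Y)|\lesssim\eps\ell\log(\ell/r).
\end{equation}
Since $\nabla\Gamma=-Xg$ and $|g(x-y)-g(x'-y)|\lesssim r\ell^{-d-2}$, we have
\begin{equation}\label{logest}
\big|e\cdot\big(\nabla\Gamma(x-y)-\nabla\Gamma(x'-y)\big)\big|\lesssim\eps r\ell^{-d-1}\log(\ell/r).
\end{equation}
Condition \eqref{loghyp} holds for $x,x',y\in\Sigma$ and $e=e(x,r)$ if $\Omega$ is $\eps$-flat at $(x,u)$ for $r\leq u\leq2\ell$, because the normal moves by $O(\eps)$ each time the radius doubles.

\subsection{The construction}\label{construction}
Let $R=R(n)\geq10$ be a constant to be fixed in Lemma \ref{energy}. After a translation, a dilation and a spatial rotation, we work under the following assumptions: $0\in\Sigma$, the set $\Omega$ is $\eps$-flat at $(x,r)$ for all $x\in\Sigma\cap B(0,4R)$ and $r\leq100R$, and $e(0,4R)=-e_n$. We fix parameters
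$$
\eta=A\eps,\qquad0\leq\rho<1/100,
$$
where $A$ is large and $\eta$ is small in terms of $n$ and $M$. Implicit constants do not depend on $A$, $\eps$ or $\rho$.

Let $\cC=Q(0,2R)\times(-2R,2R)$ and $\Sigma'=\Sigma\cap\cC$. Then $|\lambda|\lesssim\eps$ on $\Sigma'$, and $\pi\Sigma'=Q(0,2R)$. Define the Borel function $h(z)=\max\{\lambda:(z,\lambda)\in\Sigma'\}$ on $Q(0,2R)$, extend it by zero, and write $\hat z=(z,h(z))$. As $\pi$ is $1$-Lipschitz on each slice,
\begin{equation}\label{push}
\int_{Q(0,2R)}\varphi(\hat z)\,dz\leq\int_{\Sigma'}\varphi\,d\sigma,\qquad\varphi\geq0 .
\end{equation}
For $w\in Q(0,1)$, let $\tau(w)$ be the infimum of those $r\in(\rho,1]$ for which
\begin{equation}\label{stop}
\sup_{r\leq u\leq1}|e(\hat w,u)+e_n|\leq\eta\quad\text{and}\quad\int_r^1\beta(\hat w,u)^2\,\frac{du}u\leq\eta^2 .
\end{equation}
Since $A$ is large, $\tau\leq1/100$. The function
$$
D(z)=\inf_{w\in Q(0,1)}\big(\|z-w\|+\tau(w)\big)
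$$
is $1$-Lipschitz. It satisfies $D(z)\geq\max(\rho,\|z\|-1)$, and $D\leq\tau$ on $Q(0,1)$. We write $\Sigma(z,r)=\Sigma'\cap\pi^{-1}Q(z,r)$.

\begin{lemma}\label{column}
Let $0<r\leq1$ and $D(z)\leq r$. Then $\Sigma(z,r)\subset B(\hat z,8r)$ and $|e(\hat z,r)+e_n|\lesssim\eta$. There is an affine function $L_{z,r}$ with $|\nabla L_{z,r}|\lesssim\eta$ such that, for all $y=(\pi y,\lambda)\in\Sigma(z,r)$,
$$
|\lambda-L_{z,r}(\pi y)|\lesssim\eps r,\qquad\int_r^1\beta(y,u)^2\,\frac{du}u\lesssim\eta^2 .
$$
\end{lemma}

\begin{proof}
Choose $w$ with $\|z-w\|+\tau(w)<2r$. Then $|e(\hat w,u)+e_n|\lesssim\eta$ for $2r\leq u\leq100R$. If some $y\in\Sigma(z,r)$ had $u=\|y-\hat w\|\geq4r$, flatness at $(\hat w,2u)$ would give $u\leq3r+C\eta u$, which is impossible. Hence $\Sigma(z,r)\subset B(\hat w,4r)$, and the first two claims follow. The plane through $\hat w$ with normal $e(\hat w,4r)$ defines $L_{z,r}$. Finally, $\beta(y,u)\lesssim\beta(\hat w,5u)$ for $u\geq r$, so the last estimate follows from \eqref{stop}.
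\end{proof}

For $r>1$ we put $L_{z,r}=0$. Then $|h-L_{z,r}|\lesssim\eps r$ on $Q(z,r)$ whenever $r\geq D(z)$.

Take a Whitney covering of $\{D>0\}$ by balls $Q_i=Q(z_i,r_i)$ with $r_i=D(z_i)/100$, such that the balls $10Q_i$ have bounded overlap. Let $(\theta_i)$ be a subordinate smooth partition of unity with $|\nabla^j\partial_t^l\theta_i|\lesssim r_i^{-j-2l}$. With $L_i=L_{z_i,D(z_i)}$, define
$$
\psi=\sum_i\theta_iL_i\ \text{ on }\{D>0\},\qquad\psi=h\ \text{ on }\{D=0\}.
$$
We write $\check z=(z,\psi(z))$ and $F=\{z\in Q(0,1):D(z)>\rho\}$.

\begin{proposition}\label{graph}
The function $\psi$ has the following properties.
\begin{enumerate}
\item[(i)] It vanishes outside $Q(0,3)$, and $|\psi|\lesssim\eps$. We have $|\nabla^2\psi|+|\partial_t\psi|\lesssim\eps/D$ on $\{D>0\}$, and $|\psi-L_{z,r}|\lesssim\eps r$ on $Q(z,r)$ for $r\geq D(z)$.
\item[(ii)] $\Sigma'$ lies in the layer $\{|\lambda-\psi(z)|\leq C\eps D(z)\}$. The points of $\cC$ above this layer belong to $\Omega$, and those below it do not.
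\item[(iii)] $\psi$ is $C\eta$-regular, and $I(\psi)\lesssim\eps^2+\delta(B(0,8))^2$.
\item[(iv)] $|F|\lesssim\eta^{-2}(\eps^2+I(\psi))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i), (ii). If $Q_j$ meets $10Q_i$, then $r_j\approx r_i$, and both $L_i$ and $L_j$ are within $C\eps r_i$ of $h$ on $Q_j$. Differentiating $\psi-L_i=\sum_j\theta_j(L_j-L_i)$, we obtain on $10Q_i$
\begin{equation}\label{whit}
|\psi-L_i|+r_i|\nabla\psi-\nabla L_i|+r_i^2\big(|\nabla^2\psi|+|\partial_t\psi|\big)\lesssim\eps r_i .
\end{equation}
If $D(z)=0$, Lemma \ref{column} shows that $\hat z$ is the only point of $\Sigma'$ over $z$. Therefore $\Sigma'$ lies in the stated layer, and $|\psi-h|\lesssim\eps D$ everywhere. Also $L_i=0$ when $D(z_i)>1$. This gives (i). A point of $\cC$ outside the layer is joined to the top or the bottom of $\cC$ by a vertical segment which misses $\Sigma$, and this gives (ii).

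(iii). The bound $|\psi(z)-\psi(w)|\lesssim\eta\|z-w\|$ follows from \eqref{whit} if $\|z-w\|<D(z)/100$, and from (i) with $r=100\|z-w\|$ otherwise. By (i) we also have
\begin{align*}
b(z,r)&\lesssim\eps r/D(z)&&\text{if }r<D(z),\\
b(z,r)^2&\lesssim\eps^2r^{-d-2}1_{\|z\|<r+3}&&\text{if }r>1 .
\end{align*}
These two ranges contribute $O(\eps^2)$ to the Carleson norm of $b^2$ and to $I(\psi)$. In the remaining range $D(z)\leq r\leq1$, put
$$
a(z,r)^2=r^{-d-2}\int_{Q(z,2r)}D(w)^2\,dw ,
$$
and let $a=0$ elsewhere. Since $D\leq3r$ on $Q(z,2r)$, Fubini's theorem shows that $a^2\,dz\,dr/r$ has Carleson norm and total mass $O(1)$. By Lemmas \ref{planes} and \ref{column}, a best plane for $\beta(\hat z,8r)$ is a graph of slope $O(\eta)$. Hence \eqref{push} and $|\psi-h|\lesssim\eps D$ give
$$
b(z,r)\lesssim\beta(\hat z,8r)+\eps\,a(z,r).
$$
Integrating with the help of Lemma \ref{column} proves regularity. Integrating with the help of \eqref{push} proves the bound for $I(\psi)$.

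(iv). We first reverse the last inequality. Let $D(z)\leq r\leq1$ and let $L$ be affine. Over $\{D=0\}$, the set $\Sigma'$ is the graph of $\psi$ and $d\sigma\approx dz$. Each $Q_i$ that meets $Q(z,r)$ lies in $Q(z,2r)$. Moreover $\sigma(\Sigma'\cap\pi^{-1}Q_i)\lesssim r_i^d$, and on $\Sigma'\cap\pi^{-1}Q_i$,
$$
|\lambda-L|^2\lesssim\eps^2r_i^2+\sup_{Q_i}|L_i-L|^2\lesssim\eps^2r_i^2+r_i^{-d}\int_{Q_i}|\psi-L|^2 .
$$
Summing over $i$ gives $\beta(\hat z,r)\lesssim b(z,2r)+\eps\,a(z,r)$, so that
\begin{equation}\label{reverse}
\int_{Q(0,1)}\int_{D(z)}^1\beta(\hat z,r)^2\,\frac{dr}r\,dz\lesssim\eps^2+I(\psi).
\end{equation}
Now let $z\in F$ and $r=\tau(z)\geq D(z)>\rho$. Condition \eqref{stop} fails just below $r$. As $A$ is large, either
$$
\int_r^1\beta(\hat z,u)^2\,\frac{du}u\geq\frac{\eta^2}2\qquad\text{or}\qquad|e(\hat z,8r)+e_n|\geq\frac\eta2 .
$$
Points of the first kind are controlled by \eqref{reverse} and Chebyshev's inequality. At a point of the second kind, $\psi$ differs by $O(\eps r)$ on $Q(z,r)$ from an affine function of slope comparable to $\eta$. Integrating $\nabla\psi$ against a bump function on $Q(z,r)$, we see that the Hardy--Littlewood maximal function of $\nabla\psi$ is at least $c\eta$ at $z$. By \eqref{dorr}, such points have measure $O(\eta^{-2}I(\psi))$.
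\end{proof}

If $y\in\Sigma\cap B(0,1/2)$, $D(\pi y)>2\rho$ and $\pi y\in Q_i$, then $Q_i\subset F$. Lemma \ref{column} and the bounded overlap give
\begin{equation}\label{cover}
y\in B(\hat z_i,8D(z_i)),\qquad\sum_{Q_i\subset F}D(z_i)^d\lesssim|F| .
\end{equation}

\subsection{Singular integrals on the graph}

\begin{lemma}\label{ops}
Write $\Psi=\psi(z)-\psi(w)$, $g_1=g(z-w,\Psi)$ and $g_0=g(z-w,0)$. The maximal truncated operators with kernels
$$
(Z-W)g_1,\quad\eta^{-1}\Psi g_1,\quad\eta^{-2}(Z-W)(g_1-g_0),\quad\eta^{-3}\Psi(g_1-g_0)
$$
are bounded on $L^q(dz)$, $1<q<\infty$, and from finite measures into $L^{1,\infty}$, uniformly in $\eta$.
\end{lemma}

\begin{proof}
The function $\psi/\eta$ is $C_0$-regular. Let $\chi$ be smooth away from the origin, homogeneous of degree zero, even in $X$, equal to $1$ where $|\lambda|\leq C_0\|z\|$, and zero near the $\lambda$-axis. Since $g$ is even in $\lambda$, Taylor's formula shows that the components of
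$$
\chi\,X\,g(z,\eta\lambda)\qquad\text{and}\qquad\chi\,X\,\eta^{-2}\big(g(z,\eta\lambda)-g(z,0)\big)
$$
satisfy the hypotheses of Theorem \ref{sio} uniformly in $\eta\leq1$. Apply that theorem to $\psi/\eta$.
\end{proof}

\section{Characterization of compactness}

From now on, implicit constants may also depend on $p$.

\subsection{Necessity of the Carleson condition}
We prove Theorem \ref{local}(a). Transposition and reversal of time turn $k$ into $k'$, and they preserve the geometric hypotheses. We may therefore assume that $\cT$ is associated with $k'$. Let $\kappa>0$ be a small upper bound for $\|\cT\|$.

\begin{lemma}\label{opflat}
If $x\in\Sigma$ and $B(x,Cr)\subset B_0$, then $\Omega$ is $C\kappa$-flat at $(x,r)$.
\end{lemma}

\begin{proof}
We rescale to $(x,r)=(0,1)$. Let $x_1\in\Sigma\cap B(0,3)$ and $0<\theta\leq1$. Let $c_1$ and $c_2$ be the centres of the interior and exterior balls in $B(x_1,\theta)$, so that $v=c_2-c_1$ is a spatial vector. Take a bump function $0\leq\chi\leq1$ supported in $B(0,\theta/M)$, and put
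$$
\varphi=\int_0^1\chi(\cdot-c_1-uv)\,du .
$$
Then $v\cdot\nabla\varphi=\chi(\cdot-c_1)-\chi(\cdot-c_2)$, and \eqref{gauss} gives $|\int\varphi\,\nu\,d\sigma|\gtrsim\theta^d$. Hence the affine function
$$
l(Y)=\int\varphi(x)\,\nu(x)\cdot(X-Y)\,d\sigma(x)=-\int\varphi(x)\frac{k'(x,y)}{g(x-y)}\,d\sigma(x)
$$
vanishes on a plane $P(x_1)$ with $\dist(x_1,P(x_1))\lesssim\theta$. The second formula is valid for $y$ in $U(x_1)=B(0,5)\cap\{s<t_1-2\theta^2\}$.

The function $1/g(x-y)$ is smooth near the closure of $B(x_1,\theta)\times U(x_1)$. Expanding it in a Fourier series, we write it there as $\sum_j\alpha_j\varphi_j(x)f_j(y)$, with $|\varphi_j|,|f_j|\leq1$ and $\sum_j|\alpha_j|\leq C_\theta$. Testing $\cT$ term by term gives $\int_{U(x_1)}|l|\,d\sigma\leq C_\theta\kappa$, and so
\begin{equation}\label{past}
\int_{U(x_1)}\dist(y,P(x_1))\,d\sigma(y)\leq C_\theta\kappa .
\end{equation}

This controls only the past of $x_1$, so we must show that $\Sigma$ continues into the future. A time slab of thickness $u^2$ meets $B(0,1)$ in $\sigma$-measure $O(u)$. Hence there are $x_1,x_2\in\Sigma\cap B(0,1)$ with $t_1-t_2\geq c=c(n,M)$. Let $t_*=(t_1+t_2)/2$ and $8\theta^2<c$. The part of $B(0,1)$ before time $t_*$ lies in $U(x_1)$. If $x\in\Sigma\cap B(0,1)$ has $t\geq t_*$, then $B(x_2,\sqrt c/2)\subset U(x)\cap U(x_1)$. By \eqref{past} and Lemma \ref{planes}, $\dist(x,P(x_1))\leq C\theta+C_\theta\kappa$. Altogether,
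$$
\beta_1(0,1)\leq C\theta+C_\theta\kappa .
$$
The same holds at all nearby points and at all scales up to a large constant. Choosing first $\theta$ and then $\kappa$ small, Lemma \ref{flat} shows that $\Omega$ is $\frac1{100}$-flat at $(0,3)$. In particular, $\Sigma\cap B(0,3)$ contains a point with time coordinate $4$. Applying \eqref{past} to this point with $\theta=1$, we get $\beta_1(0,1)\lesssim\kappa$. This too holds at all nearby points and scales, and a second use of Lemma \ref{flat} ends the proof.
\end{proof}

We can now carry out the construction of Subsection \ref{construction} with $\eps=C\kappa$ at any ball, centred on $\Sigma$, a large multiple of which lies in $B_0$. We take $\rho>0$, so that $\psi\in C_c^\infty$. Let $N=(\nabla\psi,-1)$ and
\begin{align*}
\Phi(z)&=\int_{Q(0,R)}N(z)\cdot\nabla\Gamma(\check z-\check w)\,dw\\
&=\int_{Q(0,R)}\big(\Psi-\nabla\psi(z)\cdot(Z-W)\big)g_1\,dw .
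\end{align*}

\begin{lemma}\label{test}
We have $\|\Phi\|_{L^1(Q(0,4))}\lesssim\eps$.
\end{lemma}

\begin{proof}
By \eqref{push}, the image of $1_{Q(0,R)}\,dw$ under $w\mapsto\hat w$ has the form $f\,d\sigma$ with $0\leq f\leq1$. We consider only those $i$ for which $Q_i$ meets $Q(0,4)$, and we regard $\theta_i$ also as a function on $\Sigma'$. On $U_i=\{z\in Q_i,\ |\lambda-\psi(z)|<r_i\}$ define
$$
V_i(x)=\int_{Q(0,R)\setminus10Q_i}\!\!\nabla\Gamma(x-\hat w)\,dw,\qquad\widetilde V_i(x)=\int_{Q(0,R)\setminus10Q_i}\!\!\nabla\Gamma(x-\check w)\,dw .
$$
In these integrals $\|\pi x-w\|\approx\|z_i-w\|\gtrsim r_i+D(w)$. Put
$$
\omega_i=1+\sup_{U_i}|\widetilde V_i|,\qquad m_i=\int_{Q(0,R)\setminus10Q_i}\frac{D(w)\,dw}{\|z_i-w\|^{d+1}} .
$$
Up to a constant, $\omega_i$ is bounded at each point of $Q_i$ by $1$ plus the first two maximal operators of Lemma \ref{ops} applied to $1_{Q(0,R)}$. Also, $\sum_ir_i^d\|z_i-w\|^{-d-1}\lesssim1/D(w)$, where the sum is over those $i$ with $w\notin10Q_i$. Therefore
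\begin{equation}\label{sums}
\sum_i(\omega_i+m_i)r_i^d\lesssim1 .
\end{equation}
We pass from $\Phi$ to $\cT f$ in three steps.

1) For $z\in Q_i$ and $w\in10Q_i$, \eqref{whit} gives $|N(z)\cdot(Z-W,\Psi)|\lesssim\eps\|z-w\|^2/r_i$. Hence $\Phi(z)=N(z)\cdot\widetilde V_i(\check z)+O(\eps)$ on $Q_i$. The slopes of $L_{z_i,r}$ and $L_{z_i,2r}$ differ by $O(\eps)$. By Proposition \ref{graph}(i) and \eqref{whit}, condition \eqref{loghyp} thus holds for $\check z,\check z_i,\check w$ when $w\notin10Q_i$, with $e=N(z_i)$ and $r=2r_i$. By \eqref{logest}, $N(z_i)\cdot\widetilde V_i(\check z)$ oscillates by $O(\eps)$ on $Q_i$, and so does $N$. We conclude that
$$
\int\theta_i|\Phi|\,dz\leq\Big|\int\theta_i\,N\cdot\widetilde V_i(\check z)\,dz\Big|+C\eps\,\omega_ir_i^d .
$$

2) Let $\zeta\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. We apply \eqref{gauss} to the field $\theta_i\,\zeta((\lambda-\psi)/r_i)\widetilde V_i$, both in $\Omega$ and in $\{\lambda>\psi\}$. Its divergence is $O(\omega_i/r_i)$. By Proposition \ref{graph}(ii), the two domains differ within $U_i$ by a set of volume $O(\eps r_i^{d+1})$. Since moreover $|V_i-\widetilde V_i|\lesssim\eps m_i$,
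$$
\Big|\int\theta_i\,N\cdot\widetilde V_i(\check z)\,dz-\int\theta_i\,\nu\cdot V_i\,d\sigma\Big|\lesssim\eps(\omega_i+m_i)r_i^d .
$$

3) Let $f_i=f1_{\pi^{-1}(10Q_i)}$. Then $\int\theta_i\,\nu\cdot V_i\,d\sigma=\int\theta_i\,\cT(f-f_i)\,d\sigma$, and H\"older's inequality gives $\int\theta_i|\cT f_i|\,d\sigma\lesssim\kappa r_i^d$.

Summing over $i$ and using \eqref{sums}, we obtain
$$
\|\Phi\|_{L^1(Q(0,4))}\lesssim\|\cT f\|_{L^1(\Sigma')}+\eps\lesssim\eps .
$$
\end{proof}

\begin{lemma}\label{energy}
If $R=R(n)$ is large enough, then $|F|\lesssim A^{-2/3}+\eta^4$.
\end{lemma}

\begin{proof}
Define $\Phi_0$ like $\Phi$, with $g_0$ in place of $g_1$. Lemma \ref{ops} gives $\|\Phi\|_4\lesssim\eta$ and $\|\Phi-\Phi_0\|_2\lesssim\eta^3$. By Lemma \ref{test} and H\"older's inequality,
$$
\|\Phi_0\|_{L^2(Q(0,4))}\lesssim\eps^{1/3}\eta^{2/3}+\eta^3 .
$$
The function $g(z,0)$ is $t^{-3/2}/(4\sqrt\pi)$ times the heat kernel of $\R^{n-1}$. Therefore
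$$
\Lambda\psi(z):={\rm p.v.}\int\Psi g_0\,dw=\tfrac12(\partial_t-\Delta_Z)^{1/2}\psi(z).
$$
For $z\in Q(0,4)$ we have $\Phi_0=\Lambda\psi-v\cdot\nabla\psi+O(\eps)$, where
$$
v(z)={\rm p.v.}\int_{Q(0,R)}(Z-W)g_0\,dw .
$$
The ball $Q(z,R-4)$ contributes nothing to $v$, by oddness. The rest of $Q(0,R)$ has measure at most $C_nR^{d-1}$, and the integrand there is at most $C_nR^{-d}$. We fix $R$ so that $|v|\leq1/4$. Outside $Q(0,4)$ we have $|\Lambda\psi(z)|\lesssim\eps\|z\|^{-d-1}$. Since $\|\nabla\psi\|_2\leq2\|\Lambda\psi\|_2<\infty$, the term with $v$ can be absorbed, and
$$
\|\Lambda\psi\|_2\lesssim\eps^{1/3}\eta^{2/3}+\eta^3=\eta\,(A^{-1/3}+\eta^2).
$$
Now apply \eqref{dorr} and Proposition \ref{graph}(iv).
\end{proof}

We can now finish the proof of Theorem \ref{local}(a). Let ${\mathcal F}$ be the family of balls $B(x,r)$ with $x\in\Sigma$ and $B(x,C_1r)\subset B_0$, where $C_1\geq4$ is large enough for the preceding lemmas. For $\rho_0>0$, let
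$$
J=\sup_{B(x,r)\in{\mathcal F},\ r>\rho_0}\ r^{-d}\int_{B(x,r)}\int_{\rho_0}^r\beta(y,u)^2\,\frac{du}u\,d\sigma(y).
$$
This number is finite, because $\beta\lesssim\eps$. Rescale a ball of ${\mathcal F}$ to $B(0,1/2)$, and let $\rho$ be the rescaled value of $\rho_0$. If $\rho\geq1/100$, the double integral is $O(\eps^2)$.

Otherwise we construct $\psi$. By Lemma \ref{column}, the scales $u\geq D(\pi y)$ contribute $O(\eta^2)$. The scales $\rho<u<D(\pi y)$ contribute $O(\eps^2)$ at points where $D(\pi y)\leq2\rho$. The other points are covered by the balls in \eqref{cover}. When $|F|$ is small, these balls have radii at most $1/4$ and centres in $B(0,1)$, so they belong to ${\mathcal F}$. Their total contribution is thus $O(J|F|)$. By Lemma \ref{energy},
$$
J\leq C\eta^2+C(A^{-2/3}+\eta^4)J .
$$
We choose $A$ large and then $\delta_0$ small, and obtain $J\lesssim A^2\kappa^2$. Letting $\rho_0\to0$ and $\kappa\to\|\cT\|$ proves (a). \qed

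\subsection{Sufficiency of the Carleson condition}
We prove Theorem \ref{local}(b) by a good-$\lambda$ inequality, as in \cite{HMT}, but with a norm that depends on the scale. Let $\delta>0$ be a small upper bound for $\delta(B_0)$. By Lemma \ref{flat}, $\Omega$ is $\eps$-flat with $\eps=C\delta$ at all the balls used below. With $\eta=A\eps$, define
$$
|v|_{x,r}=|v|+\eta^{-1}|v\cdot e(x,r)|,\qquad v\in\R^n .
$$
Two such norms whose normals differ by $O(\eta)$ are comparable, with constants independent of $A$. For $f\in L^p(B)$, let
$$
T_rf(x)=\int_{\|x-y\|>r}\nabla\Gamma(x-y)f(y)\,d\sigma(y),
$$
and let $\cM$ be the Hardy--Littlewood maximal operator of $\sigma$. Flatness and \eqref{logest} give, for $x,x'\in\Sigma$,
\begin{equation}\label{stable}
|T_rf(x)-T_{r'}f(x')|_{x,r}\lesssim\cM f(x)\qquad\text{if }\|x-x'\|\lesssim r\approx r' .
\end{equation}
We introduce the lower semicontinuous function, supported in $3B$,
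$$
T^\sharp f(x)=\sup\big\{|T_rf(x')|_{x',r}:x'\in\Sigma\cap B,\ r\in2^{\mathbb Z},\ x\in B(x',r)\big\}.
$$

\begin{lemma}\label{sharp}
If $A=A(n,M,p)$ is large and $\delta$ is small, then $\|T^\sharp f\|_p\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
We show that there are $H$ and $C$, independent of $A$, such that for all $\alpha>0$ and $0<\mu<1$,
\begin{equation}\label{goodl}
\sigma\{T^\sharp f>H\alpha,\ \cM f\leq\mu\alpha\}\leq C(A^{-2}+\mu)\,\sigma\{T^\sharp f>\alpha\}.
\end{equation}
The lemma follows by integration, once $CH^p(A^{-2}+\mu)\leq1/2$.

For $x'\in\Sigma\cap B$, let $r(x')$ be the largest dyadic $r$ with $|T_rf(x')|_{x',r}>\alpha$, when there is one. Vitali's lemma gives disjoint balls $B_j=B(x_j,\ell_j)$, $\ell_j=r(x_j)$, such that each $B(x',r(x'))$ lies in some $5B_j$ with $r(x')\leq2\ell_j$. We have $T^\sharp f>\alpha$ on each $B_j$.

Let $x$ belong to the set on the left of \eqref{goodl}. By \eqref{stable} and the maximality of $\ell_j$, there are $j$ and $r\leq2\ell_j$ such that $x\in5B_j$ and
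\begin{equation}\label{two}
|T_rf(x)|_{x,r}\geq(cH-C)\alpha,\qquad|T_{2\ell_j}f(x)|_{x,\ell_j}\leq C\alpha .
\end{equation}
For this $j$ we also have $\int_{7B_j}|f|\,d\sigma\lesssim\mu\alpha\,\sigma(B_j)$.

Rescale $7B_j$ to $B(0,1/2)$ and construct $\psi$ with $\rho=0$. The \emph{contact set} $E=\{\hat z:D(z)=0\}$ is a compact subset of both $\Sigma$ and the graph of $\psi$. By \eqref{cover} and Proposition \ref{graph}(iii), (iv),
\begin{equation}\label{big}
\sigma(7B_j\setminus E)\lesssim A^{-2}\sigma(B_j).
\end{equation}
If $x\in E$, Lemma \ref{column} shows that all the norms $|v|_{x,r}$ with $r\leq1$ are comparable to $|v|_*=|v|+\eta^{-1}|v_n|$. So, for $H$ large, \eqref{two} implies
\begin{equation}\label{large}
\sup_{r\leq2\ell_j}|T_rf(x)-T_{2\ell_j}f(x)|_*>\alpha .
\end{equation}
This expression involves only the values $f(y)$ with $y\in7B_j$. Write $x=\check z$ and $w=\pi y$. Then $\|y-\check w\|\lesssim\eps D(w)$ and $D(w)\leq\|z-w\|$. Hence $\|x-y\|\approx\|z-w\|$, and
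$$
|\nabla\Gamma(x-y)-\nabla\Gamma(\check z-\check w)|_*\lesssim\frac{D(w)}{\|z-w\|^{d+1}},\qquad|\nabla\Gamma(\check z-\check w)|_*\lesssim\frac1{\|z-w\|^{d}} .
$$
The first bound has integral $O(1)$ over $\{z:\|z-w\|\geq D(w)\}$. The second shows that truncating in $\|z-w\|$ instead of $\|x-y\|$ costs only a Hardy--Littlewood maximal function. What remains is bounded by the first two maximal operators of Lemma \ref{ops}, applied to the projection of the measure $f1_{7B_j}\,d\sigma$. Thus the points of $E\cap5B_j$ satisfying \eqref{large} have measure at most
$$
C\alpha^{-1}\int_{7B_j}|f|\,d\sigma\lesssim\mu\,\sigma(B_j).
$$
Together with \eqref{big}, this gives \eqref{goodl}.
\end{proof}

\begin{lemma}\label{tangent}
Almost all of $\Sigma\cap B$ is covered by countably many contact sets, and on each of them $\nu$ agrees almost everywhere with the normal of the graph. For almost every $x\in\Sigma\cap B$, the set $\Omega$ is $o(1)$-flat at $(x,r)$ with normal $\nu(x)$ as $r\to0$.
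\end{lemma}

\begin{proof}
As in \eqref{big}, every small ball centred on $\Sigma\cap B$ has at least half its measure in a contact set. The first claim follows by applying this to a countable dense family of balls and using the Lebesgue density theorem.

Fix a contact set and a time $t$. Almost every point $Z$ of the slice $\{D(\cdot,t)=0\}$ is a density point of that slice at which $\psi(\cdot,t)$ is differentiable. At such a point $D(Z',t)=o(|Z'-Z|)$. By Proposition \ref{graph}(ii), the slices of $\Omega$ and $\{\lambda>\psi\}$ then have the same measure theoretic normal.

Finally, $\int_0\beta(x,r)^2\,dr/r<\infty$ for almost every $x$, and then $\beta(x,r)\to0$. By Ahlfors regularity, $\Sigma\cap B(x,r)$ lies within $C\beta(x,2r)^{2/(d+2)}r$ of a plane. As in Lemma \ref{flat}, $\Omega$ is $o(1)$-flat at $(x,r)$. Looking at the slice through $x$, we see that the normals tend to $\nu(x)$.
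\end{proof}

We now complete the proof of (b). The difference between $T_rf(x)$ and the truncation to $s<t-r^2$ is an integral over $\{\|x-y\|>r,\ 0<t-s\leq r^2\}$. There $g(x-y)\lesssim r^2\|x-y\|^{-d-3}$. By flatness, the difference is $O(\cM f(x))$ in the norm $|\cdot|_{x,r}$, and so
\begin{equation}\label{time}
\Big|\int_{s<t-r^2}\nabla\Gamma(x-y)f(y)\,d\sigma(y)\Big|_{x,r}\lesssim T^\sharp f(x)+\cM f(x).
\end{equation}
For $y\in\gamma(x)$ and $r=\|x-y\|$, we also have $|\nabla\cS f(y)-T_rf(x)|\lesssim\cM f(x)$. Since $\cD f=-{\rm div}\,\cS(\nu f)$, Lemma \ref{sharp} gives the nontangential estimates, as well as $L^p$ bounds for the maximal truncations of $K$ and $K'$.

It is therefore enough to check the jump relations on a set of functions with dense span. We take $f$ bounded and supported in a contact set $E$. Off $E$ the relations are trivial. Near a point $x\in E$, Proposition \ref{graph}(ii) and the inequality $D(z)\leq\|z-\pi x\|$ show that $\gamma(x)$ lies in a nontangential cone of $\{\lambda>\psi\}$. The two surface measures coincide on $E$, and so do the normals almost everywhere. Hence Theorem \ref{graphjump} applies.

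By Lemma \ref{tangent}, for almost every $x$ we have $|e(x,r)-\nu(x)|\lesssim\eps$ when $r$ is small. Letting $r\to0$ in \eqref{time}, we obtain
$$
|K'f|\lesssim\eta\,(T^\sharp f+\cM f),
$$
so $\|K'\|\lesssim\delta$ on $L^p(B)$. The truncated operators converge strongly, so $K$ is the transpose of the operator $K'$ of the time-reversed domain. The estimate on $L^{p'}$ thus gives $\|K\|\lesssim\delta$. \qed

\subsection{Proof of Theorem \ref{compact}}
Assume (i), and let $E\subset\Sigma$ be compact. Take a maximal $r$-separated set $(x_j)$ in $E$ and a Borel partition of $E$ into sets $E_j\subset B(x_j,r)$. Write
\begin{equation}\label{split}
K=K_0+K_1,\qquad K_0=\sum_j1_{B(x_j,2r)}K1_{E_j}.
\end{equation}
The operator $K_1$ has a bounded kernel, so it is compact on $L^p(E)$. By bounded overlap and Theorem \ref{local}(b), $\|K_0\|\lesssim\sup_{x\in E}\delta(B(x,Cr))$. This tends to zero with $r$, because $E$ is compact. The same argument applies to $K'$, and (ii) follows.

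Clearly (ii) implies (iii). Assume (iii), let $x\in\Sigma$, and let $\cT$ be the given operator for a compact neighbourhood of $x$ in $\Sigma$. Multiplication by $1_{B(x,r)}$ tends strongly to zero as $r\to0$, so compactness gives $\|1_{B(x,r)}\cT1_{B(x,r)}\|\to0$. By Theorem \ref{local}(a), $\delta(x)=0$. \qed

\section{The Neumann and Dirichlet problems}

We now prove Theorem \ref{bvp}. As in \cite{FR}, the boundary operators are inverted on short time intervals. The usual energy proof of uniqueness is not available, because $\Sigma$ need not have a normal velocity. We use instead smooth approximating domains, a device familiar from \cite{V}, together with the uniformity of Theorem \ref{local}. We write $\Sigma_T=\Sigma\cap\{0<t<T\}$.

\begin{lemma}\label{invert}
There is $\delta_2=\delta_2(n,M,p)>0$ such that, if $R_1<r_0$ and $\delta(B(x,R_1))\leq\delta_2$ for all $x\in\Sigma_T$, then $\pm\frac12+K$ and $\pm\frac12+K'$ are invertible on $L^p(\Sigma_T)$. The norms of the inverses are bounded in terms of $n,M,p,R_1,T$ and an upper bound for $\sigma(\Sigma_T)$.
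\end{lemma}

\begin{proof}
Use \eqref{split} with $r=R_1/C$. Then $\|K_0\|\leq C\delta_2\leq1/8$. The kernel of $K_1$ is supported where $\|x-y\|\geq r$, so it is bounded and tends uniformly to zero as $t-s\to0$. We can therefore divide $(0,T)$ into a controlled number of intervals, on each of which the compression of $K$ has norm at most $1/4$. With respect to this division, $\pm\frac12+K$ is block triangular with invertible diagonal blocks. The same is true for $K'$.
\end{proof}

Fix $T$. By compactness, there is $R_1<\min(1,r_0)$ such that $\delta(B(x,R_1))\leq2\delta_1$ for all $x\in\Sigma$ with $|t|\leq T+2$. Lemma \ref{invert} defines $(\frac12+K')^{-1}f$ and $(-\frac12+K)^{-1}f$ on $\Sigma_{T+1}$. These densities are consistent as $T$ varies, because the kernels vanish for $s\geq t$. We extend them by zero to $t<0$. Existence and the estimates now follow from Theorem \ref{local}(b), applied on finitely many balls, since the distant part of a density contributes a bounded kernel.

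We turn to uniqueness. In the time range under consideration, $\Omega$ is $\eps$-flat at all scales up to $R_1/10$, with $\eps=C\delta_1$. Let $\chi\geq0$ be a smooth function with integral $1$, supported in $B(0,1)$, radial in $X$, and positive at the origin. Let $\chi_\rho$ be its $L^1$-normalized parabolic dilates. For a large constant $A_1=A_1(n)$ and small $\rho$, put
$$
\Omega^\rho=\{\chi_\rho*1_\Omega>\tfrac12+A_1\eps\}.
$$
We mark the objects belonging to $\Omega^\rho$ with a superscript $\rho$.

\begin{lemma}\label{approx}
In the range $|t|\leq T+1$, the set $\Omega^\rho$ is smooth, its closure lies in $\Omega$, and $\dist(y,\Sigma)\approx\eps\rho$ for $y\in\Sigma^\rho$. It satisfies the conditions of Definition \ref{adm} up to scale $R_1/C$, with a constant depending only on $n$ and $M$, and $\delta^\rho(B(y,R_1/C))\lesssim\delta_1$ for $y\in\Sigma^\rho$.
\end{lemma}

\begin{proof}
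Every point of $\Sigma^\rho$ is within $\rho$ of some $x\in\Sigma$. Take coordinates with $x=0$ and $e(0,4\rho)=-e_n$. On $B(0,3\rho)$,
$$
\chi_\rho*1_\Omega=\Theta(\lambda/\rho)+O(\eps),\qquad\Theta(u)=\int_{X_n<u}\chi ,
$$
and the same error bound holds for the rescaled derivatives of order at most two. The function $\Theta$ is non-decreasing, with $\Theta(0)=\frac12$ and $\Theta'(0)>0$. For $A_1$ large, the implicit function theorem describes $\Sigma^\rho$ in $B(0,2\rho)$ as a smooth graph $\lambda=\psi^\rho(z)$, with
$$
8\eps\rho\leq\psi^\rho\lesssim\eps\rho,\qquad|\nabla\psi^\rho|\lesssim\eps,\qquad|\nabla^2\psi^\rho|+|\partial_t\psi^\rho|\lesssim\eps/\rho .
$$
In the same ball, $\Sigma$ lies in $\{|\lambda|\leq4\eps\rho\}$. This proves the first sentence. It also shows that $\Omega^\rho$ is $C\eps$-flat at all scales up to $R_1/C$, which gives the corkscrew balls. Ahlfors regularity is clear at scales below $\rho$. At larger scales it follows from that of $\Sigma$, by covering both boundaries with balls of radius $\rho$.

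For $r\leq\rho$, Taylor's formula gives $\beta^\rho(y,r)\lesssim\eps r/\rho$. For $r\geq\rho$, in each ball of the covering we move the points of $\Sigma^\rho$ vertically onto $\Sigma$, a distance $O(\eps\rho)$. As in \eqref{push}, we get
$$
\beta^\rho(y,r)\lesssim\beta(x,Cr)+\eps\rho/r,\qquad x\in\Sigma\cap B(y,\rho).
$$
Squaring, averaging in $x$ and integrating gives the Carleson estimate.
\end{proof}

If $\delta_1$ is small enough, Lemma \ref{invert} therefore applies to $\Omega^\rho$, with bounds independent of $\rho$.

Let $u$ solve the Neumann problem with $f=0$. It is smooth on the closure of $\Omega^\rho\cap\{t<T\}$. On this smooth domain $(K')^\rho$ is a weakly singular Volterra operator. The classical theory, in which uniqueness comes from Hopf's lemma, gives
\begin{equation}\label{rep}
u=\cS^\rho\varphi_\rho\ \text{ in }\Omega^\rho\cap\{t<T\},\qquad\varphi_\rho=\big(\tfrac12+(K')^\rho\big)^{-1}(\nu^\rho\cdot\nabla u).
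\end{equation}
For $x\in\Sigma$ with $|t|<T+\frac12$, let
$$
G_\rho(x)=\sup\big\{|\nu^\rho(y)\cdot\nabla u(y)|:y\in\Sigma^\rho\cap\gamma(x)\big\}\leq\cN(\nabla u)(x),
$$
with $G_\rho(x)=0$ if the set is empty. Each $y\in\Sigma^\rho_T$ belongs to $\gamma(x)$ for a set of $x$ of measure at least $c(\eps\rho)^d$, while $\sigma^\rho(\gamma(x))\lesssim(\eps\rho)^d$. By Fubini's theorem,
$$
\|\nu^\rho\cdot\nabla u\|_{L^p(\Sigma_T^\rho)}\lesssim\|G_\rho\|_{L^p(\{|t|<T+1/2\})}.
$$
By Lemma \ref{tangent}, the blow-ups of $\Omega$ at almost every $x$ converge to the half-space with normal $\nu(x)$. Since $\nu^\rho$ is the direction of $-\nabla\chi_\rho*1_\Omega$, it follows that $\nu^\rho(y)\to\nu(x)$ uniformly for $y\in\Sigma^\rho\cap\gamma(x)$ as $\rho\to0$. The boundary condition now gives $G_\rho\to0$ almost everywhere, and hence in $L^p$ by dominated convergence. Lemma \ref{invert} yields $\|\varphi_\rho\|_p\to0$. Letting $\rho\to0$ in \eqref{rep} at a fixed point of $\Omega$, we conclude that $u=0$ for $t<T$.

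For the Dirichlet problem we argue in the same way. We use the representation $u=\cD^\rho(-\frac12+K^\rho)^{-1}(u|_{\Sigma^\rho})$, and $G_\rho(x)$ is the supremum of $|u|$ on $\Sigma^\rho\cap\gamma(x)$. Since $T$ is arbitrary, Theorem \ref{bvp} is proved. \qed

\end{document}
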